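\documentclass[11pt]{article}
\usepackage{latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\vspace{\baselineskip}}

\newcommand{\bottom}{\hat{0}}
\newcommand{\topel}{\hat{1}}
\newcommand{\iv}{\mathcal{I}}

\begin{document}

\title{Flag vectors of thick posets as averages over maximal chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an {\em $r$-thick} poset, an open interval is either empty or has $r$ or more
elements. Bayer and Hetyei proved that dividing each flag number $f_S$ by $r^{|S|}$
carries the closed cone of flag vectors of graded $r$-thick posets onto that of all
graded posets. This paper gives a short, self-contained proof, based on a formula
that writes any flag vector as an average of products. The proof shows that the
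same map already matches the two convex hulls.
\end{abstract}

\section{Introduction}

This paper concerns the linear inequalities satisfied by the numbers of chains in a
partially ordered set (poset), and the way they change when the intervals of the
poset are required to be large.

All posets here are finite. A poset is {\em graded of rank $n+1$} if it has a least
element $\bottom$ and a greatest element $\topel$, and each maximal chain has the
form $\bottom=c_0<c_1<\cdots<c_{n+1}=\topel$; the element $c_i$ then has {\em rank}
$i$. Write $[i,j]$ for $\{i,i+1,\ldots,j\}$. For $S\subseteq[1,n]$, an {\em
$S$-chain} is a chain whose set of ranks is $S$, and $f_S(P)$ is the number of
$S$-chains in $P$. In particular $f_\emptyset(P)=1$. These numbers form the {\em
flag vector} $f(P)$. For a positive integer $r$, a graded poset is {\em $r$-thick}
if none of its nonempty open intervals has fewer than $r$ elements.

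Billera and Hetyei \cite{Billera-Hetyei} found all linear inequalities valid for
the flag vectors of graded posets. Bayer and Hetyei
\cite[Theorem 3.1]{Bayer-Hetyei-thick} showed that the inequalities for $r$-thick
posets are the same ones, rescaled. Their proof is the only earlier one we know.
It orders the elements of each rank and uses the first $r$ atoms of each interval
to define families $F_S$ of maximal chains. It then attaches a system of intervals
to each maximal chain, shows that the chain lies in $F_S$ exactly when $S$ meets
all those intervals, and appeals to the part of the Billera--Hetyei theorem that is
proved with limits of posets.

The proof below needs no orderings, interval systems or limits, and it quotes no
earlier result. Section~\ref{S_graded} writes the flag vector of any graded poset
as an average of products, with one parameter for each interval of ranks. It also
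shows that any parameters that are at least $1$ give a convex combination of flag
vectors. In a thick poset the parameters of the one-element intervals are at least
$r$, so they can be divided by $r$. This proves the theorem
(Section~\ref{S_thick}). Section~\ref{S_cone} records some consequences for cones.

Several ingredients come from earlier work. The posets $P(\lambda)$ below are those
of \cite{Billera-Hetyei}, with a separate multiplicity for each interval, a
variation mentioned in \cite{Bayer-Hetyei-Eulerian}. The easy direction of the
theorem is argued as in \cite{Bayer-Hetyei-thick}. Completing an $S$-chain from the
bottom up is an idea of \cite{Billera-Hetyei}, used again in
\cite{Bayer-Hetyei-thick}. We make the completion random, in the spirit of Knuth's
estimator \cite{Knuth}; this amounts to averaging the count of $F_S$ over all
orderings. What appears to be new is the factorization of the resulting weights in
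Proposition~\ref{P_average}, and its use with nonintegral multiplicities.

\section{Flag vectors of arbitrary graded posets}
\label{S_graded}

Fix $n$. The letter $I$ ranges over the {\em rank intervals} $[i,j]$ with
$1\le i\le j\le n$. Given a real number $\lambda_I$ for each $I$, let $g(\lambda)$
be the vector with entries
\[
g_S(\lambda)=\prod_{I\,:\,I\cap S\neq\emptyset}\lambda_I ,\qquad S\subseteq[1,n].
\]

\begin{proposition}
\label{P_product}
If $\lambda_I\ge1$ for all $I$, then $g(\lambda)$ is a convex combination of flag
vectors of graded posets of rank $n+1$.
\end{proposition}

\begin{proof}
Suppose first that the $\lambda_I$ are integers. Let $P(\lambda)$ consist of the
pairs $(s,u)$, where $s\in[0,n+1]$ and $u$ assigns a label $u(I)\in[1,\lambda_I]$
to each $I$ containing $s$. Put $(s,u)<(t,v)$ if $s<t$ and $u$ and $v$ agree on
every $I$ containing both $s$ and $t$. This is transitive, because an interval
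containing two numbers contains every number between them. No $I$ contains $0$ or
$n+1$, so there are a least and a greatest element.

The labels in a chain agree wherever they overlap. So a chain whose set of first
coordinates is $S$ is the same thing as a labeling of the intervals that meet $S$.
Such a labeling extends to all rank intervals, so every maximal chain uses all of
$[0,n+1]$. Thus $P(\lambda)$ is graded, with $(s,u)$ of rank $s$, and counting
labelings gives $f(P(\lambda))=g(\lambda)$.

In general, $g(\lambda)$ is an affine function of each $\lambda_I$ separately. It
is therefore a convex combination of the two vectors obtained by rounding
$\lambda_I$ down and up to an integer, which is still at least $1$. Rounding the
parameters one at a time reduces the claim to the integer case.
\end{proof}

Now let $Q$ be any graded poset of rank $n+1$. For $x<y$ in $Q$, let $A(x,y)$ be
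the number of atoms of $[x,y]$, that is, of elements $z\le y$ that cover $x$. For a
maximal chain $C$: $c_0<c_1<\cdots<c_{n+1}$ of $Q$, put
\[
p(C)=\prod_{i=1}^n\frac{1}{A(c_{i-1},\topel)},\qquad
\lambda^C_{[i,j]}=\frac{A(c_{i-1},c_{j+1})}{A(c_{i-1},c_j)} .
\]
An atom of $[c_{i-1},c_j]$ is also an atom of $[c_{i-1},c_{j+1}]$, and
$A(c_{i-1},c_i)=1$. Hence
\begin{equation}
\label{E_bounds}
\lambda^C_I\ge1\ \text{ for all $I$,}\qquad\text{and}\qquad
\lambda^C_{[i,i]}=|\{z:c_{i-1}<z<c_{i+1}\}| .
\end{equation}

\begin{proposition}
\label{P_average}
With $C$ ranging over the maximal chains of $Q$,
\[
f(Q)=\sum_C p(C)\,g(\lambda^C)\qquad\text{and}\qquad\sum_C p(C)=1 .
\]
\end{proposition}

\begin{proof}
Fix $S\subseteq[1,n]$, and let $m(i)$ be the least element of $S\cup\{n+1\}$ that
is at least $i$. The rank interval $[i,j]$ meets $S$ exactly when $j\ge m(i)$. So
for each $i$ the product over $j$ telescopes, and
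\begin{equation}
\label{E_weight}
p(C)\,g_S(\lambda^C)
=p(C)\prod_{i=1}^n\ \prod_{j=m(i)}^{n}\frac{A(c_{i-1},c_{j+1})}{A(c_{i-1},c_j)}
=\prod_{i=1}^n\frac{1}{A(c_{i-1},c_{m(i)})} .
\end{equation}

Take an $S$-chain $X=\{x_s:s\in S\}$, indexed by rank, and put $x_{n+1}=\topel$.
Complete it at random: start with $c_0=\bottom$, and for $i=1,\ldots,n$ choose
$c_i$ uniformly among the atoms of $[c_{i-1},x_{m(i)}]$. When $i\in S$ the only
choice is $x_i$. The outcomes are exactly the maximal chains $C$ containing $X$,
and the probability of $C$ is the last product in (\ref{E_weight}). So the numbers
(\ref{E_weight}) add up to $1$ over the maximal chains containing $X$. Each maximal
chain contains exactly one $S$-chain, so their sum over all $C$ is $f_S(Q)$. The
case $S=\emptyset$ gives $\sum_C p(C)=1$.
\end{proof}

\section{Flag vectors of $r$-thick posets}
\label{S_thick}

From a graded poset $P$ form $D^rP$ by taking $r$ incomparable copies of each
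element other than $\bottom$ and $\topel$, with copies of distinct elements
compared as in $P$. An open interval that contains one copy of an element contains
all $r$ of them, so $D^rP$ is $r$-thick. Also $f_S(D^rP)=r^{|S|}f_S(P)$.

The equivalence in the following statement is the theorem of Bayer and Hetyei.

\begin{theorem}
\label{T_main}
Let $r$ be a positive integer. For any real numbers $a_S$, $S\subseteq[1,n]$, the
following are equivalent.
\begin{enumerate}
\item $\sum_S a_Sf_S(P)\ge0$ for all graded posets $P$ of rank $n+1$.
\item $\sum_S a_S\,r^{n-|S|}f_S(Q)\ge0$ for all $r$-thick posets $Q$ of rank $n+1$.
\end{enumerate}
Moreover, for each $r$-thick poset $Q$ of rank $n+1$, the vector
$\bigl(r^{-|S|}f_S(Q)\bigr)_S$ is a convex combination of flag vectors of graded
posets of rank $n+1$.
\end{theorem}

\begin{proof}
Taking $Q=D^rP$ in statement 2 gives statement 1, multiplied by $r^n$. The converse
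follows by linearity from the last assertion, which we now prove.

Let $Q$ be $r$-thick. For each maximal chain $C$, obtain $\kappa^C$ from
$\lambda^C$ by dividing the $n$ parameters $\lambda^C_{[i,i]}$ by $r$. By
(\ref{E_bounds}) and thickness, $\kappa^C_I\ge1$ for all $I$. A set $S$ meets
exactly $|S|$ of the intervals $[i,i]$, so Proposition~\ref{P_average} gives
\[
r^{-|S|}f_S(Q)=\sum_C p(C)\,g_S(\kappa^C)\qquad\text{for all }S\subseteq[1,n].
\]
The weights $p(C)$ are positive and add up to $1$, and by
Proposition~\ref{P_product} each $g(\kappa^C)$ is a convex combination of flag
vectors of graded posets.
\end{proof}

For example, let $Q$ be the face lattice of a triangle, which is $2$-thick and has
$(f_\emptyset,f_{\{1\}},f_{\{2\}},f_{\{1,2\}})=(1,3,3,6)$. Every maximal chain has
$\lambda^C_{[1,1]}=\lambda^C_{[2,2]}=2$ and $\lambda^C_{[1,2]}=3/2$. Halving the
first two parameters gives $(1,\frac32,\frac32,\frac32)$. Rounding the third
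exhibits this as the midpoint of $(1,1,1,1)$ and $(1,2,2,2)$, the flag vectors of a
chain and of two chains joined at $\bottom$ and $\topel$.

The thickness may also depend on the rank. If every interval from rank $i-1$ to
rank $i+1$ has at least $r_i$ middle elements, divide $\lambda^C_{[i,i]}$ by $r_i$.
The proof is unchanged, with $\prod_{i\in S}r_i$ in place of $r^{|S|}$.

\section{The cone of flag vectors}
\label{S_cone}

Let $K_r$ be the convex hull of the flag vectors of $r$-thick posets of rank $n+1$.
Every graded poset is $1$-thick.

\begin{corollary}
\label{C_hull}
For positive integers $q$ and $r$, the map $(x_S)\mapsto((r/q)^{|S|}x_S)$ takes
$K_q$ onto $K_r$. It therefore also matches the convex cones generated by these
sets, and the closures of those cones.
\end{corollary}

\begin{proof}
It suffices to treat $q=1$. The operator $D^r$ shows that the map takes $K_1$ into
$K_r$, and Theorem~\ref{T_main} shows that its inverse takes $K_r$ into $K_1$.
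\end{proof}

The statement about closed cones is \cite[Corollary 3.2]{Bayer-Hetyei-thick}.
Passing to the closure does lose information. For $n=2$, the vector
\[
(1,1,1,2)=(1,1,1,1)+\lim_{N\to\infty}N^{-2}(1,N,N,N^2)
\]
is in the closed cone generated by $K_1$. It is not a nonnegative combination of
flag vectors, since $f_{\{1\}}=f_{\{2\}}=f_\emptyset$ would force every poset used
to be a chain.

The theorem of Billera and Hetyei, which was not used above, can itself be read off
from Section~\ref{S_graded}. For a family $\iv$ of rank intervals, let $b(\iv)$ be
the vector whose $S$-entry is $1$ if $S$ meets every member of $\iv$, and $0$
otherwise.

\begin{corollary}[Billera and Hetyei]
The closed convex cone generated by the flag vectors of graded posets of rank $n+1$
is the cone generated by the finitely many vectors $b(\iv)$.
\end{corollary}

\begin{proof}
Writing each $\lambda_I$ as $1+(\lambda_I-1)$ and expanding gives
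\[
g(\lambda)=\sum_{\iv}b(\iv)\prod_{I\in\iv}(\lambda_I-1).
\]
By Proposition~\ref{P_average} and (\ref{E_bounds}), every flag vector thus lies in
the cone generated by the $b(\iv)$. This cone is closed, being finitely generated.
Conversely, take $\lambda_I=N$ for $I\in\iv$ and $\lambda_I=1$ otherwise. Then
$N^{-|\iv|}f(P(\lambda))$ tends to $b(\iv)$ as $N\to\infty$.
\end{proof}

\end{document}
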